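# Fixed-smoothing expansions for non-Gaussian time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain Edgeworth expansions with remainder $o(1/T)$ for the subsampling-based $t$-statistic and for kernel-based $t$ and Wald statistics under fixed-smoothing asymptotics, without assuming normality. The series may be nonlinear and needs only four moments. Every Lipschitz positive semi-definite kernel is allowed, including the Bartlett kernel with any bandwidth ratio. For such kernels of rank at least two, no Cramér condition is needed away from the origin. Two-sided tests therefore have an error of order $1/T$, with an explicit leading term. We also show that the circular block bootstrap misses one term of this order, and that randomizing the length of its first block restores it.

## 1. Introduction

Inference on the mean of a time series requires an estimate of the long run variance. Kiefer and Vogelsang [15] proposed deriving critical values with the ratio $b$ of bandwidth to sample size $T$ held constant. The subsampling $t$-test of Ibragimov and Müller [11] and self-normalization [21] rest on the same fixed-smoothing principle.

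The higher order theory for these methods comes mostly from the Gaussian location model. There, Jansson [12] bounded the error in rejection probability (ERP) by $O(\log T/T)$, and Sun, Phillips and Jin [23] by $O(1/T)$; see also Sun [22]. Zhang and Shao [24] (ZS) identified the term of order $1/T$. Their kernel result requires twice differentiable eigenfunctions and eigenvalues of order $j^{-19-\epsilon}$, which excludes the Bartlett kernel.

Much less is known without normality. Gonçalves and Vogelsang [6] obtained the rate $o(T^{-1/2+\epsilon})$ for the fixed-$b$ approximation, for linear processes with all moments finite. He and Lam [10] expanded the distribution of batch means statistics with a fixed number of batches. They treat independent data, and for Markov chains they modify the statistic by leaving gaps or using regeneration. The recent $T^{-1/2}$ bounds of Cai, Lu and Zhang [3] and Jirak and Wu [14] concern the normal approximation with bandwidth $o(T)$. ZS conjectured that the leading fixed-smoothing error is of order $T^{-1/2}$ for non-Gaussian data. They also asked whether the moving block bootstrap is second-order correct.

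In this article we first prove expansions with remainder $o(1/T)$ for general functions of i.i.d. innovations, under a finite fourth moment and polynomial decay of dependence. The conjectured $T^{-1/2}$ term is present for one-sided tests. It cancels for two-sided tests, whose ERP is $O(1/T)$. For the usual kernels this holds even for discrete data. For Gaussian data we remove the eigenvalue and eigenfunction conditions of ZS and weaken their covariance condition.

Second, we answer the bootstrap question for the circular form of the moving block bootstrap. It refines the one-sided approximation, but its two-sided error can be of exact order $1/T$. Drawing the length of the first block at random reduces this error to $o_p(1/T)$.

We use the following notation. The standard normal distribution function and density are $\Phi$ and $\varphi$, and $v_0,v_1,\dots$ are independent $N(0,1)$ variables. We write $\|\cdot\|$ for Euclidean and Hilbert norms and $\|\cdot\|_p$ for the $L^p$ norm of a random element. The norm $\|h\|_{C^k}$ is the largest supremum norm of the derivatives of $h$ of orders $0,\dots,k$. Positive constants $c,C$ do not depend on $T$ and may change from line to line. A quantity is *negligible* if it is $O(T^{-A})$ for every $A$.

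Section 2 states the expansions, Section 3 treats the bootstrap, and Section 4 concludes. All proofs are in Section 5.

## 2. Higher order expansions

We observe $X_1,\dots,X_T$ from a stationary series with mean $\mu$ and autocovariances $\gamma(h)$. We work under the null hypothesis $\mu=\mu_0$. Put
$$\sigma^2=\sum_{h\in\mathbb Z}\gamma(h),\qquad B=\sum_{h\in\mathbb Z}|h|\gamma(h),\qquad \kappa_k=\sigma^{-k}\sum_{j_2,\dots,j_k\in\mathbb Z}\operatorname{cum}(X_0,X_{j_2},\dots,X_{j_k}).$$
We always assume $\sigma^2>0$.

**Assumption 2.1** (of order $p$). $X_t=g(\varepsilon_{t+j}:j\in\mathbb Z)$ with i.i.d. $\varepsilon_j$, and $E|X_0|^p<\infty$. The approximations $X_t^{(m)}=E(X_t\mid\varepsilon_{t-m},\dots,\varepsilon_{t+m})$ satisfy $\|X_0-X_0^{(m)}\|_p=O(m^{-a})$ for some $a>8$.

Some statements also use a conditional Cramér condition of the kind introduced by Götze and Hipp [8].

**Assumption 2.2.** There is an $m_0$ such that, if $X'$ is obtained by replacing $\varepsilon_j$, $|j|\le m_0$, with independent copies, then
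$$\limsup_{|\theta|\to\infty}E\cos\Big\{\theta\sum_{t\in\mathbb Z}(X_t-X_t')\Big\}<1.$$

For a linear process, Assumption 2.2 is Cramér's condition on the innovations. Throughout, an inequality for a ratio is read after multiplying by its denominator.

### 2.1. Expansion for the subsampling-based $t$-statistic

Fix $K\ge2$ and split the sample into $K$ consecutive groups of equal size $q=T/K$. Let $T_K$ be Student's statistic for $\mu=\mu_0$ computed from the $K$ group means. Let $I_x$ be the indicator that Student's statistic of $v_1,\dots,v_K$ is at most $x$. Write $f_{K-1}$ for the $t_{K-1}$ density and $\mathrm{He}_k$ for the monic Hermite polynomials.

**Theorem 2.1.** *Under Assumption 2.1 with $p=4$ and Assumption 2.2, uniformly in $x\in\mathbb R$,*
$$\begin{aligned}P(T_K\le x)={}&P(t_{K-1}\le x)+\frac{K\kappa_3}{6\sqrt q}E[\mathrm{He}_3(v_1)I_x]+\frac{K\kappa_4}{24q}E[\mathrm{He}_4(v_1)I_x]\\
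&+\frac{K\kappa_3^2}{72q}E\big[\{\mathrm{He}_6(v_1)+(K-1)\mathrm{He}_3(v_1)\mathrm{He}_3(v_2)\}I_x\big]\\
&-\frac{B}{2\sigma^2q}\,xf_{K-1}(x)+o(1/T).\end{aligned}$$

**Remark 2.1.** The cumulant terms have the form found by Gayen [5] for independent observations. The term in $B$ is the one in Theorem 2.1 of ZS, whose function $\Upsilon(x;K)$ equals $2Kxf_{K-1}(x)$. Assumption 2.2 cannot simply be dropped. For independent random signs and even $q$, the statistic $T_2$ has an atom of order $T^{-1/2}$ at $x=1$.

### 2.2. Fixed-$b$ expansion

Let $\mathcal G$ be a symmetric, positive semi-definite, Lipschitz kernel on $[0,1]^2$. Define
$$\hat D_T=\frac1T\sum_{j,k=1}^T\mathcal G\Big(\frac jT,\frac kT\Big)(X_j-\bar X)(X_k-\bar X),\qquad \tau_T=\frac{\sqrt T(\bar X-\mu_0)}{\hat D_T^{1/2}}.$$
The Wald statistic is $F_T=\tau_T^2$.

By Mercer's theorem, the demeaned kernel has the decomposition
$$\tilde{\mathcal G}(r,s)=\mathcal G(r,s)-\int_0^1\mathcal G(r,t)\,dt-\int_0^1\mathcal G(t,s)\,dt+\iint\mathcal G=\sum_{j=1}^d\lambda_j\phi_j(r)\phi_j(s).$$
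Here $\lambda_j>0$, and the $\phi_j$ are orthonormal with mean zero. We assume that the rank satisfies $1\le d\le\infty$.

The main examples are $\mathcal G(r,s)=\mathcal K((r-s)/b)$, with $\mathcal K$ the Bartlett, Parzen, Daniell or quadratic spectral kernel and any $b\in(0,1]$. These have $d=\infty$. Series estimators with finitely many Lipschitz basis functions have $d<\infty$.

Put $D=\sum_j\lambda_jv_j^2$ and $\psi(r)=(1,\sqrt{\lambda_1}\phi_1(r),\sqrt{\lambda_2}\phi_2(r),\dots)$. For square summable $w=(w_0,w_1,\dots)$, let
$$J(x;w)=E\,\Phi\Big(x\Big\{\sum_{j\ge1}(\sqrt{\lambda_j}v_j+w_j)^2\Big\}^{1/2}-w_0\Big).$$
Then $H(x)=J(x;0)$ is the fixed-$b$ limit distribution. The coefficients of the expansion measure how this limit responds to an impulse at time $r$:
$$A_k(x,r)=\partial_y^kJ(x;y\psi(r))\big|_{y=0}\quad(k=2,3,4),$$
$$A_{33}(x)=\iint\partial_y^3\partial_{y'}^3J(x;y\psi(r)+y'\psi(r'))\big|_{y=y'=0}\,dr\,dr'.$$
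Let $A_0(x)=E\{x\varphi(x\sqrt D)/(2\sqrt D)\}$ if $d=\infty$, and $A_0=0$ otherwise. All these functions exist and are bounded (Section 5.2). Finally, define the bounded sequence
$$\beta_T=\frac1{2\sigma^2}\sum_{j,k=1}^T\gamma(j-k)\,\|\psi(j/T)-\psi(k/T)\|^2 .$$
If $\mathcal G(r,s)=\mathcal K((r-s)/b)$ and $\{\mathcal K(0)-\mathcal K(x)\}/|x|\to g_1$ as $x\to0$, then $\beta_T\to g_1B/(b\sigma^2)$.

**Theorem 2.2.** *Let $p_1(x)=\frac{\kappa_3}{6}\int_0^1A_3(x,r)\,dr$ and*
$$\begin{aligned}p_2(x)={}&\frac{\kappa_4}{24}\int_0^1A_4(x,r)\,dr+\frac{\kappa_3^2}{72}A_{33}(x)+\frac{A_2(x,1)-A_2(x,0)}4\\
&-\frac{B}{4\sigma^2}\{A_2(x,0)+A_2(x,1)\}-\beta_TA_0(x).\end{aligned}\tag{1}$$
*Then*
$$P(\tau_T\le x)=H(x)+T^{-1/2}p_1(x)+T^{-1}p_2(x)+o(1/T)\tag{2}$$
*in each of the following cases.*

1. *Assumption 2.1 holds with $p=4$, and $d\ge2$. The expansion is uniform in $|x|\ge x_0$ for every $x_0>0$.*
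2. *Assumption 2.1 with $p=4$ and Assumption 2.2 hold. The expansion is uniform in $x\in\mathbb R$.*
3. *The series is Gaussian and $\sum_h|h||\gamma(h)|<\infty$. The expansion is uniform in $x\in\mathbb R$.*

*With the same uniformity for $x\ge0$,*
$$P(F_T\le x^2)=2H(x)-1+2p_2(x)/T+o(1/T).\tag{3}$$

**Remark 2.2.** The fourth moment is needed to define $p_2$. The origin must be excluded in case 1, since $P(\bar X=0)\asymp T^{-1/2}$ for independent random signs and even $T$. Case 3 alone covers all kernels and processes in Theorem 2.2 of ZS.

**Remark 2.3.** The third term in (1) comes from the grid $\{k/T\}$ and vanishes for difference kernels. The fourth comes from the two ends of the sample. The fifth comes from roughness of the kernel on the diagonal and vanishes asymptotically for the kernels considered by ZS.

**Remark 2.4.** The Bartlett kernel with $b=1$ gives the self-normalized statistic. Here $\phi_j(r)=\sqrt2\cos(\pi jr)$. The Hessian $M$ of $J(x;\cdot)$ at zero is diagonal, with $M_{00}=-xH'(x)$. Scale invariance gives $M_{00}+\sum_j\lambda_jM_{jj}=0$. Hence $A_2(x,0)=A_2(x,1)=xH'(x)$, and the last three terms of $2p_2(x)$ sum to
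$$-\frac B{\sigma^2}E\big[x\varphi(x\sqrt D)(D^{1/2}+D^{-1/2})\big]+o(1).$$
In particular, the order $1/T$ in (3) is attained.

## 3. Block bootstrap with a random origin

We use the circular form [17] of the moving block bootstrap [16]. Let $l$ be the block length and let $l_0\in\{1,\dots,l\}$. Cut $\{1,\dots,T\}$ into a first block of length $l_0$, further blocks of length $l$, and a last block of length $l_1\in\{1,\dots,l\}$.

Fill each block independently with consecutive values of the periodically extended residuals $X_t-\bar X$, from a uniformly chosen starting point. Let $\tau_T^*$ be the statistic computed from this sample, with the same kernel and null value zero. Write $P^*$ for probability given the data.

The *standard* scheme takes $l_0=l$. The *random-origin* scheme draws $l_0$ uniformly from $\{1,\dots,l\}$ for each resample. Like the method of Politis and Romano [18], it produces a stationary resample.

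**Theorem 3.1.** *Suppose that Assumption 2.1 holds with $p=8$ and that $d\ge2$. Let $l\to\infty$ with $l=O(T^{1/3-c})$ for some $c>0$, and fix $x_0>0$.*

1. *For both schemes,*
$$\sup_{|x|\ge x_0}|P(\tau_T\le x)-P^*(\tau_T^*\le x)|=O_p(T^{-1/2}l^{-1}+l/T).$$
2. *For the standard scheme with $l$ dividing $T$, uniformly in $x\ge x_0$,*
$$P(|\tau_T|\le x)-P^*(|\tau_T^*|\le x)=-\frac{B}{2\sigma^2T}\{A_2(x,0)+A_2(x,1)\}+o_p(1/T).$$
3. *For the random-origin scheme,*
$$\sup_{x\ge x_0}|P(|\tau_T|\le x)-P^*(|\tau_T^*|\le x)|=o_p(1/T).$$

**Remark 3.1.** For the self-normalized statistic, the leading term in part 2 is $-BxH'(x)/(\sigma^2T)$. It is nonzero for every $x>0$ whenever $B\ne0$, even for Gaussian data. Thus the standard scheme is not second-order correct in the sense of ZS.

The reason is that every resampled block loses covariance at both of its ends. With equal blocks these losses are evenly spread, and they only rescale the long run variance. Shortened end blocks recreate the extra loss at the ends of the observed sample.

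**Remark 3.2.** With $l\asymp T^{1/4}$, part 1 gives $O_p(T^{-3/4})$. Götze and Künsch [9] obtained $O_p(T^{-3/4+\epsilon})$ with a consistent variance estimator. Part 3 gives for non-Gaussian data the accuracy that ZS proved for their Gaussian dependent bootstrap with Gaussian data.

## 4. Conclusion

The $O(1/T)$ accuracy of two-sided fixed-$b$ tests does not depend on normality or on continuity of the data. The leading error combines long run skewness and kurtosis, an end effect, and a kernel roughness effect. A block bootstrap with a random origin reproduces all of these.

Several questions remain. The exponent $a>8$ comes from our truncation argument, and we do not claim that it is sharp. Theorem 3.1 compares distribution functions in probability; it does not expand the unconditional level of the bootstrap test. Extensions to vector parameters and to GMM would also be of interest.

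## 5. Proofs

The proofs use the cumulant expansion of Barbour [2] and Rinott and Rotar [19], Götze's symmetrization [7], and conditioning on separating innovations as in Jirak [13]. The idea that unequal weights can replace Cramér's condition goes back at least to Albers, Bickel and van Zwet [1]. Lemma 5.4 gives a form of it for dependent data.

### 5.1. An expansion for triangular arrays

Take $\mu_0=0$ and $\sigma=1$. Write elements of $\ell^2(\{0,\dots,d\})$ as $z=(z_0,z^\perp)$. Put
$$e_T=\Big(0,\frac1T\sum_k\psi(k/T)^\perp\Big),\qquad\psi_T=\psi-e_T,\qquad S=T^{-1/2}\sum_kX_k\psi_T(k/T).$$
Then $\tau_T=S_0/\|S^\perp\|$.

Since $\langle\psi(r),\psi(s)\rangle=1+\tilde{\mathcal G}(r,s)$, we have $\|\psi(r)-\psi(s)\|^2\le C|r-s|$. Each $\phi_j$ has Lipschitz constant at most $C/\lambda_j$.

The statistic $T_K$ has the same representation. There $d=K-1$, $\lambda_j=1/(K-1)$, and the $\phi_j$ are orthonormal mean-zero functions that are constant on the groups. We call this the *step case*.

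Define $\pi$ and $\operatorname{rad}$ as follows.

- If $d<\infty$, let $\pi z=z$ and $\operatorname{rad}(y)=\|y\|$.
- If $d=\infty$, let $\pi z=(z_0,\|z^\perp\|^2)$ and $\operatorname{rad}(y)=\sqrt{y_+}$.

Points in the range of $\pi$ are written $(\xi,y)$, and frequencies $\omega=(s,u)$. Put
$$g_x(\xi,y)=\{\xi-x\operatorname{rad}(y)\}/\sqrt{1+x^2}.$$
Then $g_x\circ\pi$ is 1-Lipschitz and $\{\tau_T\le x\}=\{g_x(\pi S)\le0\}$.

To cover the bootstrap, we now let $X_1,\dots,X_T$ be a centered array whose law may depend on $T$. Put $\gamma_{jk}=EX_jX_k$, $\bar\gamma_k=\sum_j\gamma_{jk}$ and $W_k=\sum_{j\le k}(\bar\gamma_j-1)$. Consider the following conditions.

**(R1)** We have
$$\max_k\sum_j|\gamma_{jk}|+\max_k|W_k|\le C,\qquad\sum_{j,k}|\gamma_{jk}|(j-k)^2=o(T^2),\qquad\sum_k|\bar\gamma_k-1|=o(T).$$
For bounded sequences $B_0,B_1$, we have $W_T=-B_0-B_1+o(1)$ and $\max_j|\sum_{k\le j}(W_k+B_0)|=o(T)$.

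**(R2)** For $k=3,4$, let $\mu_k$ put mass $T^{-k/2}\operatorname{cum}(X_{j_1},\dots,X_{j_k})$ at $(j_1,\dots,j_k)/T$. Its total variation is bounded. For a bounded sequence $\kappa_k$,
$$\int G\,d\mu_k=T^{1-k/2}\kappa_k\int_0^1G(r,\dots,r)\,dr+o(1/T)$$
uniformly over 1-Lipschitz functions $G$ bounded by one.

**(R3)** The indices are cut into consecutive blocks. The first and last have length at most $L$, and the others, called *inner*, have length $L$. With $n=T/L$, we have $n^{3/2}\ge T^{1+2\delta}$ for a fixed $\delta\in(0,1/4)$. Two families of blocks are independent if no block of one equals or adjoins a block of the other. On each block, $\sum|X_k|\le C\sqrt T$. The contributions $Y_i$ of the blocks to $S$ satisfy
$$E\|Y_i\|^4\le Cn^{-2},\qquad\sum_iE\|Y_i\|^5=o(1/T).$$

**(R4)** The blocks are conditionally independent given a $\sigma$-field $\mathcal F$. Let $X'$ be a conditionally independent copy of $X$. The restrictions of $X-X'$ to the inner blocks are unconditionally i.i.d. copies of a vector $\Delta\in\mathbb R^L$, and $E(\mathbf 1\cdot\Delta)^2\ge cL$.

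For $z\in\mathbb R^L$, define
$$N(z)=\{1-E\cos(z\cdot\Delta)\}^{1/2}=2^{-1/2}\|1-e^{\mathrm iz\cdot\Delta}\|_2.$$
The last condition is optional.

**(R5)** $N(\theta\mathbf 1)^2\ge c\min(L\theta^2,1/L)$ for $|\theta|\le T$.

**Proposition 5.1.** *Assume (R1)–(R4) and a Lipschitz kernel with $d\ge2$. In (1), replace the fourth term by*
$$-\tfrac12\{B_0A_2(x,0)+B_1A_2(x,1)\},$$
*and take $\beta_T=\frac12\sum_{j,k}\gamma_{jk}\|\psi(j/T)-\psi(k/T)\|^2$. Let $\rho_T=o(1/T)$. Then $P\{g_x(\pi S)\le\rho\}$ equals the right side of (2), uniformly in $|x|\ge x_0$ and $|\rho|\le\rho_T$. If (R5) also holds, the conclusion is valid for $d\ge1$, uniformly in $x\in\mathbb R$.*

We will use a consequence of Rosenthal's inequality. A sum of independent, centered, uniformly bounded Hilbert space vectors with bounded total variance has bounded moments of every order. After separating odd and even blocks, this applies to every partial sum of the $Y_i$.

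### 5.2. The Gaussian part

Let $Z=(v_0,\sqrt{\lambda_1}v_1,\dots)$, whose covariance is $\Sigma=\int_0^1\psi(r)^{\otimes2}dr$. Let $Z_T$ be a centered Gaussian vector, independent of the array, with the covariance $\Sigma_T$ of $S$. For an operator $\Gamma$, put $\|\Gamma\|_*=\|\Gamma\|_{\mathrm{HS}}+|\operatorname{tr}\Gamma|$.

**Lemma 5.1.** *Suppose $\|\Sigma_T-\Sigma\|_*\to0$. Let $Z'$ be centered Gaussian with covariance on the segment from $\Sigma$ to $\Sigma_T$, and let $\|w\|\le C$. Let $Q$ be a polynomial of bounded degree, and put $[Q]=\sup_{0\le t\le1}\|Q(tZ')\|_2$. For each $A$ and all large $T$, the signed measure*
$$h\mapsto E[Q(Z')h(\pi(Z'+w))]$$
*has a density whose derivatives up to order $A$ are bounded by $C[Q](1+\|(\xi,y)\|)^{-A}$.*

*Proof.* We first show that, for fixed $t\in(0,1]$ and arbitrary $w$,
$$|Ee^{\mathrm i\omega\cdot\pi(tZ'+w)}|\le C(1+\|w\|)^A(1+\|\omega\|)^{-A}.\tag{4}$$
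This is immediate for $d<\infty$.

For $d=\infty$, let $\lambda_1',\lambda_2',\dots$ be the decreasing eigenvalues of the covariance of $tZ'^\perp$, and put $\lambda'_0=0$. They are bounded, and any fixed number of the leading ones are eventually bounded away from zero. In suitable independent normal variables, the phase is a constant plus $\sum_{j\ge0}(\alpha_jv_j+u\lambda_j'v_j^2)$, where $\|\alpha\|\ge c|s|-C|u|\|w\|$. The left side of (4) therefore equals
$$\prod_j(1+4u^2\lambda_j'^2)^{-1/4}\exp\Big\{\frac{-\alpha_j^2}{2+8u^2\lambda_j'^2}\Big\}\le\frac{C}{(1+|u|)^{A}}\exp\Big\{\frac{-c\|\alpha\|^2}{(1+|u|)^2}\Big\}.$$
Since $1+\|\omega\|\le C(1+|u|)(1+\|w\|)\{1+\|\alpha\|/(1+|u|)\}$, this proves (4).

If $Q$ has degree $k$, write $Z'$ as a sum of $k+1$ i.i.d. Gaussian vectors. The $(k+1)$-fold difference of $Q$ vanishes. Hence $Q(Z')$ is a signed sum of values of $Q$ at partial sums that omit at least one summand.

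Integrate an omitted summand first, and use (4) and the Cauchy–Schwarz inequality. This bounds the Fourier transform of the measure by $C[Q](1+\|\omega\|)^{-A}$. Differentiating in $\omega$ only multiplies $Q$ by another polynomial, so the same bound holds for the derivatives. Fourier inversion completes the proof. ∎

Let $f=h\circ\pi$, where $h$ is smooth with bounded derivatives. For $d=\infty$, the chain rule writes $\nabla^kf(z)[\mathbf e_1,\dots,\mathbf e_k]$ as a sum of derivatives of $h$ multiplied by products of the factors
$$(\mathbf e_i)_0,\qquad\langle\mathbf e_i^\perp,\mathbf e_j^\perp\rangle,\qquad\langle\mathbf e_i^\perp,z^\perp\rangle.\tag{5}$$
For $d<\infty$, the factors are coordinates of the $\mathbf e_i$. Lemma 5.1 and integration by parts give
$$|E\nabla^kf(Z'+w)[\mathbf e_1,\dots,\mathbf e_k]|\le C\|h\|_\infty\prod_i\|\mathbf e_i\|.\tag{6}$$

By (5), this remains true if one or two pairs of arguments are instead contracted with a symmetric trace class operator $\Gamma$. Each contraction contributes a factor $\|\Gamma\|_*$.

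By mollification, $w\mapsto Ef(Z'+w)$ is smooth for every bounded Borel $h$ and satisfies the same bounds. This justifies the definitions in Section 2.2.

We also use the Gaussian interpolation formula. If $Z'$ has covariance $\Sigma+\vartheta\Gamma$, then
$$\frac{d}{d\vartheta}Ef(Z')=\tfrac12E\operatorname{tr}\{\Gamma\nabla^2f(Z')\}.\tag{7}$$

**Lemma 5.2.** *For a Lipschitz kernel, (R1) implies $\|e_T\|+\|\Sigma_T-\Sigma\|_*=o(T^{-1/2})$. Uniformly in $x$,*
$$\begin{aligned}T\big[P\{g_x(\pi Z_T)\le0\}-H(x)\big]={}&\tfrac14\{A_2(x,1)-A_2(x,0)\}\\&-\tfrac12\{B_0A_2(x,0)+B_1A_2(x,1)\}-\beta_TA_0(x)+o(1).\end{aligned}$$

*Proof.* Let $\Theta$ be a Hilbert space valued function for which $G(r,s)=\langle\Theta(r),\Theta(s)\rangle$ is Lipschitz. With $r^+=\lceil Tr\rceil/T$,
$$\Big\|\frac1T\sum_k\Theta(k/T)-\int\Theta\Big\|^2=\iint\{G(r^+,s^+)-G(r^+,s)-G(r,s^+)+G(r,s)\}\,dr\,ds.$$
The integrand is $O(1/T)$. It is $o(1/T)$ wherever $G$ is differentiable, hence almost everywhere. So the integral is $o(1/T)$.

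Summation by parts gives $|\sum_j(\bar\gamma_j-1)G(j/T,s)|\le C$. Therefore
$$\Big\|\frac1T\sum_k(\bar\gamma_k-1)\Theta(k/T)\Big\|^2\le\frac C{T^2}\sum_k|\bar\gamma_k-1|=o(1/T).$$

Apply these two bounds to $\Theta=\psi$, $\psi^{\otimes2}$ and $\|\psi\|^2$, and use the identity
$$\Sigma_T=\frac1T\sum_k\bar\gamma_k\psi_T(k/T)^{\otimes2}-\frac1{2T}\sum_{j,k}\gamma_{jk}\{\psi(j/T)-\psi(k/T)\}^{\otimes2}.\tag{8}$$
The last term has trace norm at most $CT^{-2}\sum|\gamma_{jk}||j-k|$. This is $o(T^{-1/2})$ by (R1) and Cauchy–Schwarz, which proves the first assertion.

Let $M$ be the Hessian of $J(x;\cdot)$ at zero. Two applications of (7), together with (6), give
$$P\{g_x(\pi Z_T)\le0\}=H(x)+\tfrac12\operatorname{tr}\{(\Sigma_T-\Sigma)M\}+o(1/T).$$

The operator $M$ is diagonal, because $J$ is even in each $w_j$, $j\ge1$. Moreover, $M_{jj}=2A_0(x)+O(\lambda_j)$ uniformly in $x$ and $j\ge1$. This is trivial for $d<\infty$. For $d=\infty$, it follows from $\partial_j^2f=2\partial_yh+4z_j^2\partial_y^2h$ and Lemma 5.1. Consequently,
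$$A_2(x,r)=\langle\psi(r),M\psi(r)\rangle=M_{00}+2A_0(x)\tilde{\mathcal G}(r,r)+\sum_jO(\lambda_j^2)\phi_j(r)^2,\tag{9}$$
with coefficients that do not depend on $r$.

We now insert (8) into $T\operatorname{tr}\{(\Sigma_T-\Sigma)M\}$. Note that
$$\sum_j\lambda_j^2\{\phi_j(r)-\phi_j(s)\}^2=\int\{\tilde{\mathcal G}(r,t)-\tilde{\mathcal G}(s,t)\}^2dt\le C(r-s)^2.$$
So the last term of (8) contributes $-2\beta_TA_0(x)+o(1)$.

In the first term we may replace $\psi_T$ by $\psi$ at cost $o(1)$. Indeed, $M$ is diagonal, and both $e_T$ and $T^{-1}\sum_k\bar\gamma_k\psi(k/T)^\perp$ are $o(T^{-1/2})$.

It remains to evaluate the following expression at $G=A_2(x,\cdot)$. For absolutely continuous $G$,
$$\sum_k\bar\gamma_kG(k/T)-T\int G=G(1)W_T-\int G'(r)\,(W_{\lfloor Tr\rfloor}+\lfloor Tr\rfloor-Tr)\,dr.$$
By (R1), the factor in parentheses is bounded. After adding $B_0+1/2$, it tends to zero against every integrable function. The expression thus equals
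$$\tfrac12\{G(1)-G(0)\}-B_0G(0)-B_1G(1)+o(1).$$
For $G=A_2(x,\cdot)$, the error is uniform in $x$ by (9). This is because the supremum norm and total variation of $\lambda_j^2\phi_j^2$ are $O(\lambda_j)$, which is summable. ∎

### 5.3. Smooth test functions

Let $\mathcal L_kf$ be the contraction of $\nabla^kf$ with the $k$th cumulant tensor of $S$. Under (R3), a joint cumulant of blocks vanishes unless the blocks form a connected cluster. Hence, for $k=3,4$, $\mathcal L_k$ is a mixture of $k$th derivatives in unit directions, with total weight $O(n^{1-k/2})$. Define
$$\nu_T(h)=E\Big[\Big(1+\frac{\mathcal L_3}6+\frac{\mathcal L_4}{24}+\frac{\mathcal L_3^2}{72}\Big)(h\circ\pi)\Big](Z_T).$$
If $\|\Sigma_T-\Sigma\|_*\to0$, this is a signed measure of mass one. Its density satisfies the bounds of Lemma 5.1 with $[Q]$ replaced by one.

**Lemma 5.3.** *Assume (R3) and $\|\Sigma_T-\Sigma\|_*\to0$. Uniformly over smooth $h$ with bounded derivatives,*
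$$|Eh(\pi S)-\nu_T(h)|\le o(1/T)\|h\|_\infty+Cn^{-3/2}\|h\|_{C^9}.$$

*Proof.* **A cumulant identity.** Let $f$ be smooth with polynomially bounded derivatives, and let $k\in\{2,3,4\}$. We claim that
$$E\nabla f(S)[S]=\sum_{j=2}^k\frac{E\mathcal L_jf(S)}{(j-1)!}+\mathcal R_{k+1}.\tag{10}$$
For each block $i$, the remainder contains a bounded number of terms. Each is a bounded multiple of an average over $t\in[0,1]$ of
$$E\nabla^{k+1}f(S-tS_I)[\tilde Y_{i_1},\dots,\tilde Y_{i_{k+1}}].\tag{11}$$
Here $S_I=\sum_{j\in I}Y_j$, all block indices are within distance four of $i$, and each $\tilde Y$ comes from the array or from an independent copy.

To prove this, consider a term $E\langle\mathbf Y,\nabla^jf(S)\rangle$, where $\mathbf Y$ is a tensor product of $j$ such vectors. Let $I$ consist of their blocks and the adjacent ones. Then
$$E\langle\mathbf Y-E\mathbf Y,\nabla^jf(S-S_I)\rangle=0.$$
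Taylor expansion about $S$ expresses the original term as $\langle E\mathbf Y,E\nabla^jf(S)\rangle$, plus terms of the same kind of orders $j+1,\dots,k$, plus remainders (11).

Start from $E\nabla f(S)[Y_i]$ and iterate. This gives (10), with some symmetric coefficient tensors that do not depend on $f$. For polynomials of degree at most $k$ the remainder vanishes, and (10) is the usual relation between moments and cumulants. Induction on the degree identifies the tensors.

**Interpolation.** Put $S(\vartheta)=\sqrt\vartheta S+\sqrt{1-\vartheta}Z_T$. Apply (10) to $\sqrt\vartheta S$ given $Z_T$, and Gaussian integration by parts to $Z_T$. The second order terms cancel, leaving
$$\frac d{d\vartheta}Ef(S(\vartheta))=\sum_{j=3}^k\frac{\vartheta^{j/2-1}}{2(j-1)!}E\mathcal L_jf(S(\vartheta))+\mathcal R_{k+1}(\vartheta).\tag{12}$$
The remainder has the form (11), evaluated at $S(\vartheta)-t\sqrt\vartheta S_I$.

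In (11), nearby blocks are bounded. The sum of the other blocks has bounded moments and is independent of the $\tilde Y$'s. Thus $\mathcal R_3=O(n^{-1/2})$ and $\mathcal R_4=O(n^{-1})$, with constants proportional to the growth bound on the relevant derivative.

**The fifth order remainder.** Take $f=h\circ\pi$ and $k=4$. Write $S=S'+S''+S'''$, collecting the blocks at distance at most five, exactly six, and at least seven from $i$.

The pair $(S'',S''')$ is independent of the $\tilde Y$'s. So deleting $S''$ costs at most $Cn^{-1/2}\|h\|_{C^6}E\prod\|\tilde Y\|$.

Next condition on the blocks in $S'$ and on the $\tilde Y$'s. These are independent of $S'''$. The directions and the bounded shift $w=\sqrt\vartheta(S'-tS_I)$ are now fixed. Replace $S'''$ by a copy of $S$, and then replace $S(\vartheta)$ by $Z_T$ using (12) with $k=2$. Together these cost at most $Cn^{-1/2}\|h\|_{C^8}\prod\|\tilde Y\|$.

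What remains is bounded by (6). Therefore
$$|\mathcal R_5(\vartheta)|\le C(\|h\|_\infty+n^{-1/2}\|h\|_{C^8})\sum_iE\|Y_i\|^5.$$

Finally, apply (12) to $\mathcal L_4f$, $\mathcal L_3f$ and $\mathcal L_3^2f$. Up to errors $O(n^{-3/2}\|h\|_{C^9})$,
$$E\mathcal L_4f(S(\vartheta))=E\mathcal L_4f(Z_T),\qquad E\mathcal L_3f(S(\vartheta))=E\mathcal L_3f(Z_T)+\tfrac16\vartheta^{3/2}E\mathcal L_3^2f(Z_T).$$
Substitute these in (12) with $k=4$ and integrate over $\vartheta\in[0,1]$. ∎

### 5.4. High frequencies

In this subsection we assume (R1), (R3) and (R4). The function $N$ is even and subadditive, and $N(z)\le C\|z\|$ by (R1). Since $E(\mathbf 1\cdot\Delta)^4\le CL^2$, a Taylor bound for the cosine gives a constant $c_0>0$ with
$$N(\theta\mathbf 1)\ge c\sqrt L\,|\theta|\qquad(|\theta|\le c_0L^{-1/2}).\tag{13}$$

For $z\in\mathbb R^T$ and a set $\mathcal B$ of inner blocks, put
$$\mathcal N_{\mathcal B}(z)^2=\sum_{i\in\mathcal B}N(T^{-1/2}z|_i)^2,$$
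where $z|_i$ is the restriction of $z$ to block $i$. The function $\mathcal N_{\mathcal B}$ is again subadditive. With sums taken over the indices in $\mathcal B$, condition (R4) gives
$$E\Big|E\Big(e^{\mathrm iT^{-1/2}\sum z_kX_k}\,\Big|\,\mathcal F\Big)\Big|^2=Ee^{\mathrm iT^{-1/2}\sum z_k(X_k-X'_k)}\le e^{-\mathcal N_{\mathcal B}(z)^2}.\tag{14}$$

**Lemma 5.4.** *Let $\mathcal B$ be the set of odd inner blocks or the set of even inner blocks. There is $c_1>0$ such that the conditions*
$$\max z-\min z\ge\Omega>0,\qquad\max_k|z_{k+1}-z_k|\le\Lambda/T,\qquad\Lambda\le c_1n\min(\Omega,\sqrt n)$$
*imply $\mathcal N_{\mathcal B}(z)^2\ge c(\Omega/\Lambda)\min(\Omega^2,n)$.*

*Proof.* Put $\eta=4\Lambda/n$ and $\zeta=\min(\Omega/2,c_0\sqrt n)$. The ratio $\eta/\zeta$ is small if $c_1$ is small.

For each integer $0\le j\le\Omega/(3\eta)$, there is a block $i_j\in\mathcal B$ on which $z$ stays within $\eta$ of $\min z+3\eta j$. These blocks are distinct.

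Let $k=\lfloor\zeta/(3\eta)\rfloor$. The difference $z|_{i_{j+k}}-z|_{i_j}$ is within $2\eta$ of $3\eta k\mathbf 1$ in every coordinate. By subadditivity and (13),
$$N(T^{-1/2}z|_{i_{j+k}})+N(T^{-1/2}z|_{i_j})\ge\frac{c\zeta-C\eta}{\sqrt n}\ge\frac{c\zeta}{2\sqrt n}.$$
There are at least $\Omega/(6\eta)$ such pairs, and each block belongs to at most two. Squaring and summing proves the lemma. ∎

Let $P_T$ be the law of $\pi S$, and $\hat P_T$ its characteristic function. Put $R=T^{1+\delta}$.

**Lemma 5.5.** *The following hold for every sufficiently small fixed $\epsilon>0$.*

*(a) For a Lipschitz kernel, $\hat P_T(s,u)$ is negligible uniformly in $s\in\mathbb R$ and $T^\epsilon\le\|u\|\le R$.*

*(b) If $d<\infty$ and $\|u\|\le T^\epsilon$, then $\int_{|s|\ge T^{3\epsilon}/2}|\hat P_T(s,u)|\,|s|^{-3}ds\le Cn^{-3/2}$.*

*(c) Under (R5), $\hat P_T$ is negligible uniformly on $T^{3\epsilon}\le\|\omega\|\le R$. This also holds in the step case.*

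*Proof.* For $d<\infty$, put $z_k=s+u\cdot\psi_T(k/T)^\perp$. Then (14) gives
$$|\hat P_T(s,u)|\le\exp\{-\mathcal N_{\mathcal B}(z)^2/2\}.\tag{15}$$

(a) If $d<\infty$, apply Lemma 5.4 with $\Omega=c\|u\|$ and $\Lambda=C\|u\|$. This yields $\mathcal N_{\mathcal B}(z)^2\ge c\min(\|u\|^2,n)$, which suffices.

Let $d=\infty$. Let $U$ and $V$ be the sums of $T^{-1/2}(X_k-X_k')\psi_T(k/T)^\perp$ over the odd and the even inner blocks, respectively. They are independent.

Condition on $\mathcal F$ and the two end blocks, and apply Cauchy–Schwarz once to each parity class. Every term of the phase cancels except the interaction between the classes. With $z(r)=\langle\psi_T(r)^\perp,U\rangle$ evaluated on the grid, we obtain
$$|\hat P_T(s,u)|^4\le Ee^{2\mathrm iu\langle U,V\rangle}\le E\exp\{-\mathcal N_{\rm even}(2uz)^2\}.\tag{16}$$

Since the kernel is Lipschitz, $T\{z((k+1)/T)-z(k/T)\}$ is a sum of independent, bounded, centered variables with bounded total variance. Outside an event of negligible probability, all these increments, and also $\|U\|$, are at most $T^{\epsilon/4}$ in absolute value.

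Next, $\int z\phi_j=\sqrt{\lambda_j}U_j$. So the range of $z$ on the grid is at least $\sqrt{\lambda_j}|U_j|-C\|U\|T^{-1/2}$.

For fixed $k$, (14) and Lemma 5.4 bound the characteristic function of $(U_1,\dots,U_k)$ by $e^{-c\|t\|^2}$ for $\|t\|\le\sqrt n$. Esseen's inequality [4] gives
$$P\Big(\max_{j\le k}|U_j|\le\eta\Big)\le C\eta^k\int_{\|t\|\le1/\eta}\big|Ee^{\mathrm i\sum_{j\le k}t_jU_j}\big|\,dt\le C\eta^k\qquad(\eta\ge n^{-1/2}).$$
As $k$ is arbitrary, the range of $z$ is at least $T^{-\epsilon/4}$ outside an event of negligible probability.

Now apply Lemma 5.4 in (16), with $\Omega=2|u|T^{-\epsilon/4}$ and $\Lambda=2|u|T^{\epsilon/4}$. Its hypothesis holds because $|u|\le R\le T^{-\delta}n^{3/2}$. It gives $\mathcal N_{\rm even}(2uz)^2\ge cT^\epsilon$.

(b) Fix $u$, take all inner blocks in (15), and write $\mathcal N(s)$ for $\mathcal N_{\mathcal B}(z)$. Then $\mathcal N(0)\le CT^\epsilon$. By (13) and subadditivity,
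$$\mathcal N(s)+\mathcal N(s')\ge c|s-s'|\qquad(|s-s'|\le c_0\sqrt n).$$
Taking $s'=0$ shows that the part $|s|\le c_0\sqrt n$ of the integral is negligible.

On any interval of length $c_0\sqrt n$, let $s'$ minimize $\mathcal N$. Then $\mathcal N(s)\ge c|s-s'|/2$ there, so $|\hat P_T|$ has bounded integral over the interval. The rest of the integral is thus at most $C\sum_{j\ge1}(j\sqrt n)^{-3}$.

(c) In the step case, $z$ equals a constant of modulus at least $c\|\omega\|$ on one of the groups. By (R5), $\mathcal N_{\mathcal B}(z)^2\ge c\min(\|\omega\|^2,n/L)$, with $\mathcal B$ the set of all inner blocks. Since $n/L\ge T^{1/3}$, (15) is negligible.

For a Lipschitz kernel, part (a) leaves the region $\|u\|\le T^\epsilon$, $T^{3\epsilon}/2\le|s|\le R$. Fix $k$ and choose $k$ nonadjacent runs of $\lfloor nT^{-4\epsilon}\rfloor$ inner blocks. Their contributions $V_1,\dots,V_k$ to $S$ are independent, and $\|V_j\|_2\le CT^{-2\epsilon}$.

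Let $f(z)=\exp\{\mathrm i(0,u)\cdot\pi z\}$. Bounding a $k$-fold difference by the $k$th derivative gives
$$E\Big|\sum_{I\subset\{1,\dots,k\}}(-1)^{|I|}f\Big(S-\sum_{j\in I}V_j\Big)\Big|\le CT^{k\epsilon}\prod_j\|V_j\|_2\le CT^{-k\epsilon}.$$
Multiply the sum by $e^{\mathrm isS_0}$ and take expectations. The term $I=\emptyset$ is $\hat P_T(s,u)$.

In every other term, some run enters only through $e^{\mathrm isS_0}$. By (14) and (R5), that term is at most $\exp\{-cT^{-4\epsilon}\min(s^2,n/L)\}$ in modulus. Since $k$ is arbitrary, (c) follows. ∎

### 5.5. Proof of Proposition 5.1

**Step 1: smoothing.** Put $E_\rho=\{g_x\le\rho\}$. We show that
$$P_T(E_\rho)=\nu_T(E_0)+o(1/T).\tag{17}$$
The argument also covers the step case, provided (R5) holds and $\Sigma_T\to\Sigma$.

Choose a smooth cutoff $\chi(\xi,y)=\chi_1(\xi)\chi_2(\operatorname{rad}y)$ with values in $[0,1]$, by rescaling fixed functions as follows.

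- The function $\chi_1$ is one on $[-T^\epsilon,T^\epsilon]$ and vanishes outside twice that interval.
- For $d<\infty$, take $\chi_2=\chi_1$.
- For $d=\infty$, let $\chi_2$ be one on $[2T^{-\epsilon},T^\epsilon]$ and vanish outside $[T^{-\epsilon},2T^\epsilon]$.

Let $\Xi$ be an independent vector such that $R\Xi$ has a fixed Schwartz density with Fourier transform supported in the unit ball. Write $h^\Xi=Eh(\cdot+\Xi)$.

Let $h_0=\chi\mathbf 1_E$, where $E$ is $E_\rho$ or its complement. Let $h_1$ be obtained from $h_0^\Xi$ by a smooth frequency cutoff, equal to one for $\|\omega\|\le T^{3\epsilon}$ and zero for $\|\omega\|\ge2T^{3\epsilon}$. Then $\|h_1\|_\infty\le C$ and $\|h_1\|_{C^9}\le CT^{27\epsilon}$.

For small $\epsilon$, Lemma 5.3 gives $(P_T-\nu_T)(h_1)=o(1/T)$. The quantity $\nu_T(h_0^\Xi-h_1)$ is negligible, and
$$|P_T(h_0^\Xi-h_1)|\le C\int_{T^{3\epsilon}\le\|\omega\|\le R}|\hat h_0(\omega)|\,|\hat P_T(\omega)|\,d\omega.\tag{18}$$
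Under (R5), this is negligible by Lemma 5.5(c).

Without (R5), Lemma 5.5(a) leaves the region $\|u\|\le T^\epsilon$, $|s|\ge T^{3\epsilon}/2$. Since $|x|\ge x_0$, we can choose $E$ to agree almost everywhere with $\{\operatorname{rad}y<\ell(\xi)\}$. Here $\ell$ is affine, with slope at most $1/x_0$ in modulus. Thus
$$\hat h_0(s,u)=\int e^{\mathrm is\xi}\chi_1(\xi)G_u(\ell(\xi))\,d\xi,\qquad G_u(r)=\int_{\operatorname{rad}y<r}\chi_2(\operatorname{rad}y)e^{\mathrm iu\cdot y}dy.$$

If $d=\infty$, then $G_u'(r)=2r\chi_2(r)e^{\mathrm iur^2}$, and each further derivative costs $CT^{2\epsilon}$. Repeated integration by parts makes $\hat h_0$ negligible in the remaining region.

If $2\le d<\infty$, then $G_u'$ is $r_+^{d-1}$ times a smooth function. The second derivative of $\chi_1(G_u\circ\ell)$ has total variation at most $CT^{C\epsilon}$, with the constant in the exponent depending only on $d$. So $|\hat h_0|\le CT^{C\epsilon}|s|^{-3}$. By Lemma 5.5(b), (18) is $O(T^{C\epsilon}n^{-3/2})=o(1/T)$ for small $\epsilon$.

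We next remove the cutoff. The quantity $|\nu_T|((1-\chi)^\Xi)$ is negligible by Lemma 5.1. For $d=\infty$, this uses that the density vanishes for $y<0$ and is therefore flat at $y=0$. Lemma 5.3 then gives $P_T((1-\chi)^\Xi)=o(1/T)$. As both measures have mass one,
$$P(\pi S+\Xi\in E_\rho)=\nu_T(\mathbf 1_{E_\rho}^\Xi)+o(1/T)=\nu_T(E_0)+O(|\rho|+1/R)+o(1/T).$$
The last equality uses the bounds on the density and its gradient. To compare $E_\rho$ with $E_0$, integrate first in $\xi$ if $|x|\le1$, and first in $\operatorname{rad}y$ otherwise.

Finally, with probability $1-o(1/T)$, we have $\|\Xi\|\le T^{-1-\delta/2}$ and $\chi(\pi S+\Xi)>0$. On this event, adding $\Xi$ changes $g_x$ by at most $CT^{\epsilon-1-\delta/2}=o(1/T)$. Monotonicity in $\rho$ proves (17).

**Step 2: the coefficients.** For $k=3,4,6$, put
$$M_k(r_1,\dots,r_k)=E\nabla^kf(Z_T)[\psi_T(r_1),\dots,\psi_T(r_k)].$$
This function and its Lipschitz constant are bounded by $C\|h\|_\infty$. For $d<\infty$, this follows from (6).

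For $d=\infty$, use (5) and Lemma 5.1. The inner products of the $\psi_T(r_i)$ are Lipschitz. By (R1) and the Lipschitz property of the kernel,
$$\|\langle\psi(r)-\psi(r'),Z_T\rangle\|_2\le C|r-r'|.$$

Now $E\mathcal L_kf(Z_T)=\int M_k\,d\mu_k$ and $E\mathcal L_3^2f(Z_T)=\int M_6\,d(\mu_3\otimes\mu_3)$. Apply (R2), twice in the last case.

Then replace $\psi_T$ by $\psi$ and $Z_T$ by $Z$. By (6), (7) and Lemma 5.2, this changes each $M_k$ by $o(T^{-1/2})\|h\|_\infty$. Each $M_k$ carries a factor $O(T^{-1/2})$, so the total cost is $o(1/T)\|h\|_\infty$.

These bounds extend to $h=\mathbf 1_{E_0}$ and give the three cumulant terms of (2). Lemma 5.2 gives the remaining terms. ∎

### 5.6. Proofs of Theorems 2.1 and 2.2

**Lemma 5.6.** *Under Assumption 2.1 with $p=4$, there is an array $X^\circ$ that satisfies (R1)–(R4) with $B_0=B_1=B/2$. It has the same $\kappa_3,\kappa_4$ as $X$, and the same $\beta_T$ up to $o(1)$. Under Assumption 2.2 it also satisfies (R5). For some $\rho_T=o(1/T)$, its sum $S^\circ$ satisfies $P(\|S-S^\circ\|>\rho_T)=o(1/T)$.*

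*Proof.* **Finite range.** Split a tuple of indices at its largest gap and use Assumption 2.1. This bounds each joint cumulant of order at most four by $C(1+\text{diameter})^{-a}$. The same holds for $X^{(m)}$, uniformly in $m$. Also,
$$\bar\gamma_k-1=-\sum_{h\ge k}\gamma(h)-\sum_{h>T-k}\gamma(h).$$
So $X$ satisfies (R2), and it satisfies (R1) with $B_0=B_1=B/2$. For (R1), only $\sum|h||\gamma(h)|<\infty$ is needed.

A sum of $j$ centered, $k$-dependent Hilbert space vectors of $L^p$ norm at most one has $L^p$ norm at most $C\sqrt{kj}$, for $p\ge2$. This follows by splitting it into residue classes.

Take $m=\lceil T^{1/6}\rceil$, and let $S^{(m)}$ be the sum formed from $X^{(m)}$. Applying the last bound to $X^{(2^{i+1}m)}-X^{(2^im)}$, $i\ge0$, gives
$$\|S-S^{(m)}\|_4\le Cm^{1/2-a}=O(T^{-5/4-c}).$$
Hence $\|S-S^{(m)}\|\le T^{-1-c/2}$ with probability $1-o(1/T)$.

**A tail bound.** Let $U=\sum|X_t^{(m)}|$ over an interval of length at most $C_1m$, with $C_1$ fixed. We claim that
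$$E[U^4;\,U>2C_1m^{7/4}]=o(m).\tag{19}$$

On this event, $U\le2\sum\eta_t$, where $\eta_t=(|X_t^{(m)}|-m^{3/4})_+$. The variables $|X_0^{(m)}|^4$ are uniformly integrable. So $\|\eta_0\|_4\to0$, and $E\eta_0^i\,E\eta_0^{4-i}=o(m^{-3})$ for $i=1,2,3$.

If four ordered indices have largest gap $k$, splitting at that gap and using Hölder's inequality gives
$$E\eta_{t_1}\eta_{t_2}\eta_{t_3}\eta_{t_4}\le o(m^{-3})+C\|\eta_0\|_4^3(1+k)^{-a}.$$
There are $O(m^4)$ quadruples in all, and $O(m(1+k)^2)$ with largest gap $k$. This proves (19).

**Truncation.** Define
$$X_t^\dagger=X_t^{(m)}\mathbf 1\Big\{\sum_{|j-t|\le m}|X_j^{(m)}|\le\sqrt T\Big\},\qquad X_t^\circ=X_t^\dagger-EX_t^\dagger.$$
This is a stationary function of the innovations within distance $2m$ of $t$. The sum of $|X_t^\dagger|$ over any $m$ consecutive indices is at most $\sqrt T$.

By (19), the probability that some $X_t^{(m)}$, $t\le T$, is altered is $O(T/m)\cdot o(m/T^2)=o(1/T)$.

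For $k\le4$, sum the absolute changes in all $k$th mixed moments over an interval of length $13m$. Taking $U$ over a slightly larger interval, the sum is at most
$$E[U^k;\,U>\sqrt T]=o(mT^{(k-4)/2}).$$
The same bound holds for cumulants, since the absolute moments of order $i$ sum to $O(m^i)$ and $m\le\sqrt T$.

Cumulants of diameter greater than $12m$ vanish. Every other configuration has at least $m$ translates in the interval. Passing from $X^{(m)}$ to $X$ changes the cumulants with one index fixed by $O(m^{k-1-a})$ in total. Consequently,
$$\sum_{j_2,\dots,j_k}\big|\operatorname{cum}(X_0^\dagger,X_{j_2}^\dagger,\dots,X^\dagger_{j_k})-\operatorname{cum}(X_0,X_{j_2},\dots,X_{j_k})\big|=o(T^{(k-4)/2}),\quad1\le k\le4.\tag{20}$$

The case $k=1$ shows that centering shifts the sum by $o(1/T)$. The other cases transfer (R1), (R2) and $\beta_T$ from $X$ to $X^\circ$.

**Condition (R3).** Take $L=C_1m$, with $C_1$ a large fixed integer, and $\delta=1/10$. The independence and boundedness requirements hold by construction. Summability of the cumulants gives $E\|Y_i\|^4\le CT^{-2}L^2$.

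With $U$ taken over block $i$, we have $\|Y_i\|\le CT^{-1/2}\min(U+1,\sqrt T)$. Hence (19) gives
$$\sum_iE\|Y_i\|^5\le Cn\{m^{7/4}T^{-1/2}n^{-2}+o(m/T^2)\}=o(1/T).$$

**Condition (R4).** Extend the partition into blocks of length $L$ to all of $\mathbb Z$. Let $\mathcal F$ be generated by the innovations within $4m$ of a block boundary. Given $\mathcal F$, the blocks are independent.

Resample all the other innovations. The resulting change in a block depends only on the innovations in that block and their copies. These changes are therefore i.i.d.

Observations farther than $6m$ from the boundaries are independent of $\mathcal F$. So the conditional mean of a block sum has variance at most $Cm$, with $C$ independent of $C_1$. For large $C_1$,
$$E(\mathbf 1\cdot\Delta)^2\ge2\{L+o(L)-Cm\}\ge L.$$

**Condition (R5).** Resample only $2m_0+1$ consecutive innovations at the center of a block. Let $\Delta_0$ be the resulting change in the block sum of $X^\circ$. Conditional Jensen's inequality gives
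$$1-N(\theta\mathbf 1)^2\le E\cos(\theta\Delta_0).$$

Truncation affects $\Delta_0$ with probability $o(1)$. Without truncation, $\Delta_0$ is within $O(m^{1-a})=o(1/T)$ in $L^1$ of a copy of the sum in Assumption 2.2. Thus $N(\theta\mathbf 1)\ge c$ for $\theta_0\le|\theta|\le T$, for some constant $\theta_0$.

For $c_0L^{-1/2}\le|\theta|\le\theta_0$, take $j=\lceil\theta_0/|\theta|\rceil$. Subadditivity gives $N(\theta\mathbf 1)\ge N(j\theta\mathbf 1)/j\ge cL^{-1/2}$. Smaller $\theta$ are covered by (13). ∎

*Proof of Theorem 2.2.* Cases 1 and 2 follow from Lemma 5.6 and Proposition 5.1, since $g_x\circ\pi$ is 1-Lipschitz. Case 3 is Lemma 5.2, since $S$ then has the law of $Z_T$. In all cases, the same expansion holds with strict inequality.

The identity $J(-x;w)=1-J(x;-w)$ and the definition of $A_0$ show that $p_1$ is even and $p_2$ is odd. This gives (3). ∎

*Proof of Theorem 2.1.* In the step case, $S^\circ$ is a fixed invertible linear image of the vector of group sums divided by $\sqrt q$. By (20) and cumulant decay, this vector has the following cumulants, up to $o(1/T)$:

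- The variances are $1-B/q$. Adjacent covariances are $B/(2q)$, and the other covariances are zero.
- The third and fourth cumulants of each coordinate are $\kappa_3/\sqrt q$ and $\kappa_4/q$. The mixed ones are zero.

In particular $\Sigma_T-\Sigma=O(1/T)$, so (17) applies. It remains to evaluate $\nu_T(E_0)$. Gaussian integration by parts gives the Hermite terms.

The normalized overall mean has variance $1-B/T+o(1/T)$. The $K-1$ orthonormal contrasts have average variance $1-(K+1)B/T+o(1/T)$. The event is invariant under scaling and under orthogonal maps of the contrasts. To first order, the covariance perturbation therefore acts like multiplying the variance of the numerator by $1+B/q$. This contributes $-Bxf_{K-1}(x)/(2q)$. ∎

### 5.7. Proof of Theorem 3.1

**Sampling bounds.** The resample is stationary within a block. Let $\hat\gamma(h)$ be its autocovariances, and let $\hat v(j)$ be the variance of a sum of $j\le l$ consecutive values. Put $\hat\sigma^2=\hat v(l)/l$ and $\kappa_2=1$. For a block $X_1^*,\dots,X_l^*$, for $k=2,3,4$, and for deterministic $\alpha\in\mathbb R^l$, we have
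$$E|\operatorname{cum}^*(X^*_{j_1},\dots,X^*_{j_k})-\operatorname{cum}(X_{j_1},\dots,X_{j_k})|\le CT^{-1/2},\tag{21}$$
$$E\Big|\sum_{0\le h<l}\alpha_h\{\hat\gamma(h)-\gamma(h)\}\Big|\le C\|\alpha\|T^{-1/2},\tag{22}$$
$$l^{-1}\operatorname{cum}_k^*(X_1^*+\dots+X_l^*)=\kappa_k+O_p(l^{-1}+l^{(k-1)/2}T^{-1/2}),\tag{23}$$
$$E^*\max_{j\le l}|X_1^*+\dots+X_j^*|^8=O_p(l^4).\tag{24}$$

The dyadic argument in Lemma 5.6 gives $\|X_1+\dots+X_j\|_8\le C\sqrt j$. By Serfling's maximal inequality [20], the same bound holds for the maximum of the first $j$ partial sums. This proves (24).

For (21), consider a product of at most four observations. Its covariances with its translates are absolutely summable, uniformly in the indices, by Assumption 2.1 with $p=8$. Its sample average thus has standard deviation $O(T^{-1/2})$. In $L^2$, wrapping around costs $O(l/T)$ and centering costs $O(T^{-1/2})$. The cumulants are at most quadratic in these moments, so (21) follows.

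For (22), consider the averages $T^{-1}\sum_{t\le T}X_tX_{t+h}$, $0\le h<l$. Their covariance matrix has absolute row sums $O(1/T)$, because second and fourth cumulants are summable. In $L^1$, wrapping and centering cost $O(\|\alpha\|l/T)$.

For (23), put $U_t=l^{-1/2}\sum_{j\le l}X_{t+j}$. Then $\operatorname{cov}(U_0^k,U_t^k)$ is bounded, and it is $O(\sqrt l\,|t|^{-a})$ for $|t|\ge2l$. The first four bootstrap moments of the normalized block sum therefore have errors $O_p(\sqrt{l/T})$, including wrapping and centering. Rescaling gives (23), since the population version differs from $\kappa_k$ by $O(1/l)$.

Proposition 5.1 holds for every sequence of arrays. It is therefore uniform over arrays that satisfy its conditions with common constants and rates. It suffices to verify those conditions for $X^*/\hat\sigma$, given $l_0$, with $O_p$ and $o_p$ bounds that are uniform in $l_0$.

**Conditions (R3) and (R4).** Take $L=l$ and let $\mathcal F$ be trivial. On each block, $\sum|X_k^*|=O_p(lT^{1/8})=o_p(\sqrt T)$. Also,
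$$\|Y_i\|\le C\hat\sigma^{-1}T^{-1/2}\Big(\Big|\sum X_k^*\Big|+n^{-1/2}\sum|X_k^*|\Big).$$
By (24), $\max_iE^*\|Y_i\|^8=O_p(n^{-4})$. Both conditions follow.

**Condition (R2).** By (21), each block carries total variation
$$O_p\{T^{-k/2}(l+l^kT^{-1/2})\}=o_p(1/T)$$
of $\mu_k$, and cumulants involving different blocks vanish. A 1-Lipschitz function varies by $O(1/n)$ on each of the $O(n)$ blocks. So (R2) holds, with $\kappa_k$ replaced by $\hat\kappa_k$, the left side of (23) divided by $\hat\sigma^k$. Since $l^3/T\to0$,
$$\hat\kappa_3-\kappa_3=O_p(l^{-1}+lT^{-1/2}),\qquad\hat\kappa_4-\kappa_4=o_p(1).\tag{25}$$

**Condition (R1).** By (21), $\sum_{|h|<l}|\hat\gamma(h)-\gamma(h)|=o_p(1)$. This gives all the requirements that do not involve $W_k$.

Since $\hat v(j)=\sum_{i<j}\sum_{|h|\le i}\hat\gamma(h)$, bound (22) gives
$$\max_{j\le l}|\hat v(j)-\operatorname{var}(X_1+\dots+X_j)|=O_p(l^{3/2}T^{-1/2})=o_p(1).$$
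Put $\hat B(j)=j-\hat v(j)/\hat\sigma^2$. Then $\hat B(0)=\hat B(l)=0$, and uniformly in $j\le l$,
$$\hat B(j)=\sum_h\min(|h|,j)\gamma(h)-Bj/l+o_p(1).\tag{26}$$

In a block of length $l'$, the first $k$ values of $\bar\gamma-1$ sum to
$$-\tfrac12\{\hat B(k)+\hat B(l')-\hat B(l'-k)\}.$$
Thus $\max_k|W_k|=O_p(1)$ and $W_T=-\hat B(l_0)-\hat B(l_1)$. Moreover, $W_k+\hat B(l_0)$ sums to zero over each inner block. Hence (R1) holds with
$$B_0=\hat B(l_0),\qquad B_1=\hat B(l_1).$$

**Comparison of the expansions.** Write $\beta_T=\sum_{h\ge1}\alpha_h\gamma(h)$, where
$$\alpha_h=\sum_{j\le T-h}\|\psi((j+h)/T)-\psi(j/T)\|^2\le Ch.$$
Its bootstrap counterpart, averaged over $l_0$, is $\hat\sigma^{-2}\sum_{1\le h<l}\alpha_h^*\hat\gamma(h)$. The deterministic $\alpha_h^*$ counts only pairs in a common block, so
$$0\le\alpha_h-\alpha_h^*\le Ch\min(h/l,1).$$
By (22) and dominated convergence, this counterpart is $\beta_T+o_p(1)$.

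Now apply Proposition 5.1, average over $l_0$, and subtract from (2). Part 1 follows from (25).

In the two-sided probabilities, the $T^{-1/2}$ terms cancel. The coefficients of $1/T$ agree up to $o_p(1)$, except possibly for the terms in $B_0$ and $B_1$. For the observed series, both equal $B/2$.

For the standard scheme with $l$ dividing $T$, we have $l_0=l_1=l$, so $B_0=B_1=0$. This proves part 2.

For the random-origin scheme, both $l_0$ and $l_1$ are uniform on $\{1,\dots,l\}$. By (26), the averages of $B_0$ and $B_1$ tend to $B/2$ in probability. This proves part 3. ∎
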